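\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\s}{\mathfrak s}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fr}{\mathfrak r}
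\newcommand{\fu}{\mathfrak u}
\newcommand{\fz}{\mathfrak z}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\slie}{\mathfrak{sl}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\nil}{nil}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}

\title[Strange orbits and sheets]{Strange orbits, sheets, and folded Frobenius parabolics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Strangeness of an adjoint orbit depends only on its sheet. An orbit in a complex semisimple Lie algebra is strange if the centralizer of one of its points has a complementary subalgebra. We prove that a subalgebra which is complementary for one orbit of a sheet is complementary for all of them. This answers a question of Panyushev. The proof shows that every Frobenius subalgebra unfolds to a subalgebra of nilpotent elements, and the values of a functional on that subalgebra already force it to be Frobenius. In $\slie_n$, a folding operation produces superpolynomially many strange nilpotent orbits, while a quadratic inequality shows that their proportion tends to zero. We classify the strange hooks and the strange orbits with at most three Jordan blocks. Finally, every Frobenius maximal parabolic of $\slie_n$ is complementary for an orbit given by the Euclidean algorithm, whereas Coll's endpoint extension and folding produce Frobenius parabolics, starting in $\slie_{10}$, that are complementary for no orbit.
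\end{abstract}

\maketitle

\section{Introduction}

Let $\g$ be a complex semisimple Lie algebra with adjoint group $G$ and Killing form $(\,\cdot\,,\cdot\,)$, and write $\g^x$ for the centralizer of $x\in\g$. A subalgebra $\h$ is \emph{complementary} for an adjoint orbit $\cO$ if
\[
 \g=\h\oplus\g^x\qquad\text{for some }x\in\cO.
\]
An orbit that has a complementary subalgebra is called \emph{strange}, a term due to Ra\"\i s. The Kirillov form
\[
 B_x(u,v)=(x,[u,v])
\]
has kernel $\g^x$, so it is nondegenerate on $\h$. Every complementary subalgebra is therefore Frobenius.

The notion arose in Poisson geometry. Oh showed that a complementary subalgebra gives coordinates in which the transverse Poisson structure of the orbit has degree at most two \cite{Oh}; see also Cushman--Roberts \cite{CR}. Sabourin constructed families of nilpotent orbits in $\slie_n$ with quadratic transverse structure \cite{Sab}.

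The closest earlier work is Panyushev's \cite{Pan}. He proved that orbits of complexity at most one are strange, as are the orbits of the powers of a regular nilpotent matrix. He classified the strange orbits with two Jordan blocks and found three further series with three blocks. Several of his examples have parabolic complements, and he suggested that nonspherical strange orbits in $\slie_n$ are tied to its large supply of Frobenius parabolics.

Panyushev also considered sheets, the irreducible components of the sets $\{x:\dim G\cdot x=m\}$. Each sheet contains exactly one nilpotent orbit. He proved that if this orbit is strange, then so is every orbit in the sheet \cite[Theorem~4.1]{Pan}. That argument uses the openness of transversality, and so it runs in one direction only. He asked whether the converse holds: if a nonnilpotent orbit is strange, must the nilpotent orbit of its sheet be strange \cite[Question~3]{Pan}?

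We show that it must, in every type, and that the complement need not be changed.

\begin{theoremA}
Let $\cS$ be a sheet of a complex semisimple Lie algebra $\g$, and let $\h\subset\g$ be any subalgebra. If $\h$ is complementary for one orbit in $\cS$, then it is complementary for every orbit in $\cS$. In particular, if some orbit in $\cS$ is strange, then the nilpotent orbit in $\cS$ is strange.
\end{theoremA}

In $\slie_n$ every sheet contains semisimple elements, so Theorem~A replaces a nilpotent centralizer by an algebra of block-diagonal matrices. For a partition $\mu=(\mu_1\ge\cdots\ge\mu_\ell)$ of $n=|\mu|$, let $\cO_\mu$ be the nilpotent orbit whose Young diagram has \emph{column} lengths $\mu_i$. Thus $\mu_1$ is the number of Jordan blocks. Call $\mu$ strange if $\cO_\mu$ is strange. We write $p^{[r]}$ for $r$ parts equal to $p$, and we discard parts equal to zero.

\begin{theoremB}
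Let $\mu$ be a strange partition.
\begin{enumerate}
\item Every partition obtained from $\mu$ by deleting parts is strange.
\item For all $p\ge|\mu|$ and $r\ge1$, the partitions
\[
 (p^{[r]},\mu_1,\ldots,\mu_\ell)\qquad\text{and}\qquad(p^{[r]},p-\mu_\ell,\ldots,p-\mu_1)
\]
are strange.
\item The parts of $\mu$ satisfy
\begin{equation}\label{eq:ineq}
 \sum_{i=1}^{\ell}\mu_i(\mu_1-\mu_i)\le\mu_1^2-1.
\end{equation}
\end{enumerate}
The number $s(n)$ of strange nilpotent orbits in $\slie_n$ satisfies
\begin{equation}\label{eq:count}
 \Bigl(\frac1{2\log2}+o(1)\Bigr)(\log n)^2\le\log s(n)=O(n^{1/3}\log n).
\end{equation}
\end{theoremB}

The logarithm of the number of all nilpotent orbits has order $\sqrt n$. Strange orbits are therefore a vanishing proportion of them, although their number outgrows every polynomial. We also obtain exact answers in three families. Every nilpotent $e$ with $e^3=0$ has a strange orbit. The hook of Jordan type $(k,1^{[n-k]})$, $k<n$, is strange exactly when $2k\le n+3$. An orbit with three Jordan blocks $\lambda_1\ge\lambda_2\ge\lambda_3$ is strange exactly when $\lambda_1-\lambda_3\le4$ and $\lambda$ is not of the form $(m+4,m+2,m)$.

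Our last theorem concerns the link with Frobenius parabolics. In his construction of nonunimodal principal spectra, Coll \cite{Coll} starts from a Frobenius seaweed $\s\subset\slie_N$, lengthens it by \emph{endpoint extension} to $\s_r\subset\slie_{N+2r}$, and applies the \emph{full fold} $\cD$ to obtain a Frobenius parabolic $\p_r=\cD\s_r\subset\slie_{2N+4r}$. The definitions are recalled in Section~\ref{sec:prelim}.

\begin{theoremC}
Every Frobenius maximal parabolic of $\slie_n$ is complementary for a nilpotent orbit. On the other hand, let $\s\subset\slie_N$, $N\ge2$, be a Frobenius seaweed whose first top block has size one, and let $\p_r=\cD\s_r$. Then $\dim\s\ge2N-2$, and the following hold.
\begin{enumerate}
\item If $\dim\s=2N-2$, then every $\p_r$ is complementary for a nilpotent orbit.
\item If $\dim\s>2N-2$, then $\p_r$ is complementary for no orbit once $4r>\dim\s-4N+8$.
\end{enumerate}
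\end{theoremC}

For example, the parabolic of $\slie_{10}$ with diagonal blocks $(2,2,1,2,3)$ is Frobenius of dimension $60$, and $\slie_{10}$ has a strange orbit of dimension $60$. The parabolic is nevertheless complementary for no orbit.

Coll's fold attaches to a Frobenius algebra an abelian ideal and a space dual to it. This turns a complement into a larger complement. One can also strip similar pairs from any Frobenius subalgebra. The centered principal grading is symplectic, as in \cite[\S2.1]{Coll}, and this forces the process to end at a subalgebra of nilpotent elements. The parameter of a sheet can be made to vanish on that subalgebra, which gives Theorem~A. The chain of subalgebras used in this process comes from Duflo's version of Mackey theory \cite{Duflo}; see Remark~\ref{rem:duflo}. Theorem~C(2) follows Coll's amplification scheme: the terms quadratic in $r$ cancel, and the linear term lands in a forbidden range.

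Section~2 collects the facts we need about complements, sheets, and seaweeds. Section~3 carries out the unfolding and proves Theorem~A. Section~4 gives the operations on strange partitions. Section~5 proves the inequality \eqref{eq:ineq}, classifies the three families, and completes Theorem~B. Section~6 proves Theorem~C, and Section~7 lists what remains open. Appendix~A checks one family directly on the nilpotent side.

\section{Complements, sheets, and seaweeds}\label{sec:prelim}

The ground field is $\C$, and subalgebras are not assumed to be algebraic. A functional $F$ on a Lie algebra $\h$ is \emph{Frobenius} if $B_F(x,y)=F([x,y])$ is nondegenerate. For $\h\subset\g$ and $x\in\g$, we write $x|_\h$ for the restriction of $(x,\cdot\,)$ to $\h$.

\begin{lemma}\label{lem:criterion}
Let $\cO\subset\g$ be an orbit and $\h$ a subalgebra. Then $\h$ is complementary for $\cO$ if and only if $\dim\h=\dim\cO$ and $x|_\h$ is Frobenius for some $x\in\overline\cO$.
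\end{lemma}

\begin{proof}
The form $B_x$ descends to a symplectic form on $\g/\g^x$, a space of dimension $\dim G\cdot x$. If $\g=\h\oplus\g^x$, then $\h$ maps isomorphically onto this space, so $x|_\h$ is Frobenius. Conversely, being Frobenius is an open condition, so we may take $x\in\cO$. Nondegeneracy gives $\h\cap\g^x=0$, and the dimensions add up to $\dim\g$.
\end{proof}

\subsection{The centered principal grading}

Let $F$ be a Frobenius functional on $\h$. For a subspace $E\subset\h$, let $E^\perp$ be its orthogonal with respect to $B_F$. The \emph{principal element} is the unique $H\in\h$ with $F([H,x])=F(x)$ for all $x\in\h$. By the Jacobi identity,
\begin{equation}\label{eq:conformal}
 B_F([H,x],y)+B_F(x,[H,y])=B_F(x,y).
\end{equation}
This is the identity behind Ooms' symmetry of the spectrum \cite{Ooms} and behind the centered character of \cite{Coll}. We need only the following consequence, which does not require $H$ to be semisimple.

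\begin{lemma}\label{lem:trace}
If $E\subset\h$ is stable under $\ad H$, then so is $E^\perp$, and the trace of $\ad H$ on $E/(E\cap E^\perp)$ is half the dimension of that space.
\end{lemma}

\begin{proof}
Stability follows from \eqref{eq:conformal}. The form $B_F$ is symplectic on the quotient, and by \eqref{eq:conformal} the operator $\ad H-\frac12$ lies in the symplectic Lie algebra. Its trace is therefore zero.
\end{proof}

\subsection{Sheets}

We use the following description, due to Borho--Kraft and Borho \cite{BK,Borho}. For every sheet $\cS$ of $\g$ there are a parabolic subalgebra $\p=\fl\oplus\fn$, with Levi factor $\fl$ and nilradical $\fn$, and a nilpotent orbit $\cO_\fl$ of $\fl$, with these properties. For each $z$ in the center $\fz$ of $\fl$ there is a $G$-orbit $\cO(z)$ with
\begin{equation}\label{eq:sheet}
 \overline{\cO(z)}=G\cdot\bigl(z+\overline{\cO_\fl}+\fn\bigr),
 \qquad\text{and}\qquad
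 \cS=\bigcup_{z\in\fz}\cO(z).
\end{equation}
All the $\cO(z)$ have the same dimension, and $\cO(0)$ is the nilpotent orbit in $\cS$.

The sheets of $\slie_n$ are indexed by the partitions $\mu$ of $n$. The sheet of $\mu$ contains $\cO_\mu$ and the semisimple elements whose eigenvalues have multiplicities $\mu_1,\ldots,\mu_\ell$ \cite{OW,BK}. In $\gl_n$ the centralizer of such a semisimple element has the form
\[
 \fl_\mu=\gl(V_1)\oplus\cdots\oplus\gl(V_\ell),
 \qquad V=\C^n=V_1\oplus\cdots\oplus V_\ell,\qquad\dim V_i=\mu_i.
\]
In particular $\dim\cO_\mu=n^2-\sum_i\mu_i^2$.

It is harmless to pass between $\slie_n$ and $\gl_n$. A complement to a centralizer in $\slie_n$ is also a complement to the centralizer in $\gl_n$. Conversely, a complement in $\gl_n$ projects isomorphically, along the scalars, to a complement in $\slie_n$. We put $\widehat\h=\h+\C I$. A subalgebra $\h\subset\slie_n$ is a complement to $\fl_\mu$ in $\gl_n$ exactly when
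\begin{equation}\label{eq:hat}
 \widehat\h\cap\fl_\mu=\C I
 \qquad\text{and}\qquad
 \codim\widehat\h=\dim\fl_\mu-1.
\end{equation}

\subsection{Seaweeds and Coll's two operations}

For a composition $A$ of $N$, let $\p_A^+$ and $\p_A^-$ be the block upper and block lower triangular subalgebras of $\gl_N$ with diagonal blocks $A$. The seaweed with top composition $A$ and bottom composition $B$ is
\[
 \q(A\mid B)=\p_A^+\cap\p_B^-\cap\slie_N.
\]
Its meander has vertices $1,\ldots,N$, with nested arcs above each block of $A$ and below each block of $B$. The seaweed is Frobenius if and only if the meander is a single path \cite{DK}. In particular, a maximal parabolic with blocks $(a,b)$ is Frobenius if and only if $\gcd(a,b)=1$.

If $\s=\q((1,a_2,\ldots,a_u)\mid B)\subset\slie_N$, its endpoint extension is
\[
 \s_r=\q\bigl((1,2^{[r]},a_2,\ldots,a_u)\mid(2^{[r]},B)\bigr)\subset\slie_{N+2r}.
\]
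The full fold of an arbitrary seaweed $\s=\q(A\mid B)\subset\slie_N$ is the parabolic
\[
 \cD\s=\q\bigl((2N)\mid(A^{\rm rev},B)\bigr)\subset\slie_{2N},
\]
where $A^{\rm rev}$ is $A$ in reverse order. Both operations preserve the Frobenius property \cite[Propositions~3.1 and~3.2]{Coll}.

We shall use a coordinate-free form of the fold. Let $W$ be the span of the last $N$ basis vectors of $V=\C^{2N}$. Identify $W$ with $\C^N$ by these vectors, and identify $V/W$ with $\C^N$ by the first $N$ basis vectors in reverse order. Then
\begin{equation}\label{eq:foldform}
 \widehat{\cD\s}=\{x\in\gl(V):xW\subset W,\ x|_W\in\p_B^-,\ x|_{V/W}\in\p_A^+\}.
\end{equation}
Any other choice of $W$ and of the two identifications gives a conjugate subalgebra. Since $\p_A^++\p_B^-=\gl_N$, and since each step of the extension adds two diagonal and two off-diagonal dimensions,
\begin{equation}\label{eq:dims}
 \dim\cD\s=2N^2+\dim\s,
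 \qquad
 \dim\s_r=\dim\s+4r.
\end{equation}

\section{Unfolding a Frobenius subalgebra}\label{sec:unfold}

An example for this section is the algebra $\cD\s$ with its meander functional. It has the abelian ideal $\fu=\Hom(V/W,W)$, which consists of nilpotent matrices. The orthogonal $\fu^\perp$ is the subalgebra on which the two diagonal blocks in \eqref{eq:foldform} agree, so $\fu^\perp/\fu\simeq\s$. Thus the fold is undone by passing from a nil ideal to its orthogonal. This step makes sense in any linear Frobenius algebra, and it can be repeated.

For a Lie algebra $\fk\subset\gl(V)$, let $\nil\fk$ be the set of elements that act as zero on every composition factor of the $\fk$-module $V$. This is the largest ideal of $\fk$ consisting of nilpotent operators. The quotient $\fk/\nil\fk$ has a faithful semisimple module, so it is reductive \cite[\S4.3 and \S6.4]{Bou}.

\begin{proposition}[Unfolding]\label{prop:unfold}
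Let $\h\subset\gl(V)$ be a Lie algebra with a Frobenius functional $F$. There is a subalgebra $\fu\subset\h$, consisting of nilpotent operators, such that every $F'\in\h^*$ with $F'|_\fu=F|_\fu$ is Frobenius.
\end{proposition}

\begin{proof}
Orthogonals are taken in $\h$ with respect to $B_F$. Put $\fu_{-1}=0$ and $\fk_0=\h$, and define
\[
 \fu_i=\nil\fk_i,
 \qquad
 \fk_{i+1}=\fu_i+\fu_i^\perp
 \qquad(i\ge0).
\]
We claim that each $\fk_i$ is a subalgebra and that
\begin{equation}\label{eq:chain}
 \fk_i^\perp\subset\fu_{i-1}\subset\fu_i.
\end{equation}
This is clear for $i=0$. Assume it for $i$. Taking orthogonals gives $\fu_i^\perp\subset\fk_i$. Hence $\fu_i^\perp$ is the stabilizer in $\fk_i$ of the restriction of $F$ to the ideal $\fu_i$, and so it is a subalgebra. It follows that $\fk_{i+1}$ is a subalgebra of $\fk_i$ that contains $\fu_i$ as an ideal of nilpotent operators. Therefore $\fu_i\subset\fu_{i+1}$. Finally $\fk_{i+1}^\perp=\fu_i^\perp\cap\fu_i\subset\fu_i$, which proves the claim.

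The $\fk_i$ decrease, so $\fk_{m+1}=\fk_m$ for some $m$. Write $\fk=\fk_m$, $\fu=\fu_m$, and $\fr=\fk/\fu$. We show that $\fr=0$ by computing one trace in two ways.

Let $H$ be the principal element of $F$. Conjugation by $\exp(tH)$ preserves $\h$, preserves nilpotency, and multiplies $B_F$ by $e^t$. It therefore preserves every $\fk_i$ and $\fu_i$, and so does $\ad H$. Since $\fk=\fu+\fu^\perp$, we have $\fr\simeq\fu^\perp/(\fu^\perp\cap\fu)$. Lemma~\ref{lem:trace} shows that $\ad H$ has trace $\frac12\dim\fr$ on $\fr$.

On the other hand, $\ad H$ is a derivation of the reductive algebra $\fr$. On the semisimple ideal $[\fr,\fr]$ it is inner, hence traceless. Let $\fa\subset\fk$ be the preimage of the center of $\fr$. The algebra $\C H+\fa$ is solvable, so by Lie's theorem $[H,\fa]$ consists of nilpotent operators. By Schur's lemma, an element of $\fa$ acts by a scalar on each composition factor of the $\fk$-module $V$. A nilpotent element of $\fa$ therefore lies in $\fu$. Thus $[H,\fa]\subset\fu$, and $\ad H$ vanishes on the center of $\fr$. Its trace on $\fr$ is zero. We conclude that $\fr=0$, that is, $\fk_m=\fu_m=\fu$.

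Now let $F'$ agree with $F$ on $\fu$, and hence on every $\fu_i$ with $i\le m$. Let $x\in\ker B_{F'}$. If $x\in\fk_i$, then $[x,\fu_i]\subset\fu_i$, so
\[
 F([x,\fu_i])=F'([x,\fu_i])=0,
\]
and $x\in\fu_i^\perp\subset\fk_{i+1}$. Starting from $i=0$ we obtain $x\in\fk_m=\fu_m$. Next, if $x\in\fu_i$, then $[x,\fk_i]\subset\fu_i$, so
\[
 F([x,\fk_i])=F'([x,\fk_i])=0,
\]
and $x\in\fk_i^\perp\subset\fu_{i-1}$ by \eqref{eq:chain}. Starting from $i=m$ we obtain $x\in\fu_{-1}=0$. Hence $F'$ is Frobenius.
\end{proof}

\begin{remark}\label{rem:duflo}
For algebraic $\h$, the chain $(\fk_i)$ is Duflo's construction of the canonical coisotropic subalgebra attached to a linear form, and Proposition~\ref{prop:unfold} belongs to his theory of forms of unipotent type \cite{Duflo}. The trace argument gives a direct proof that also covers nonalgebraic subalgebras. The new point for our purposes is the application to sheets.
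\end{remark}

\begin{proof}[Proof of Theorem~A]
Write $\cS$ as in \eqref{eq:sheet}, and suppose that $\h$ is complementary for $\cO(z_0)$. After conjugating the data $(\p,\fl,\cO_\fl,z_0)$, Lemma~\ref{lem:criterion} gives
\[
 x\in z_0+\overline{\cO_\fl}+\fn
\]
such that $F=x|_\h$ is Frobenius. Regard $\h$ as a subalgebra of $\gl(\g)$ through the adjoint representation, and let $\fu\subset\h$ be given by Proposition~\ref{prop:unfold}.

Fix $z\in\fz$ and put $\delta=z-z_0$. We claim that $(\delta,\fu\cap\p)=0$. Indeed, write $w\in\fu\cap\p$ as $w_\fl+w_\fn$. The operator $\ad w$ is block triangular for the grading of $\g$ defined by $\p$, and its block-diagonal part is $\ad w_\fl$. Hence $\ad w_\fl$ is nilpotent. It commutes with $\ad\delta$, so $(\delta,w_\fl)=0$. Also $(\delta,w_\fn)=0$, because the Killing orthogonal of $\p$ is $\fn$. This proves the claim.

The Killing orthogonal of $\fu\cap\p$ is the sum of the Killing orthogonal of $\fu$ and $\fn$. So there is $y\in\fn$ with $(\delta+y,\fu)=0$. The element
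\[
 x'=x+\delta+y\in z+\overline{\cO_\fl}+\fn\subset\overline{\cO(z)}
\]
satisfies $x'|_\fu=x|_\fu$. By Proposition~\ref{prop:unfold}, $x'|_\h$ is Frobenius. Since $\dim\h=\dim\cO(z_0)=\dim\cO(z)$, Lemma~\ref{lem:criterion} shows that $\h$ is complementary for $\cO(z)$.
\end{proof}

\begin{corollary}\label{cor:levi}
A subalgebra of $\slie_n$ is complementary for $\cO_\mu$, or for any other orbit in the same sheet, if and only if it is a complement in $\gl_n$ to a conjugate of $\fl_\mu$. In particular, $\mu$ is strange if and only if $\fl_\mu$ has a complementary subalgebra in $\gl_n$.
\end{corollary}

From now on we use Corollary~\ref{cor:levi} as the definition of a strange partition. The empty partition and the one-part partitions are strange, with complement $0$.

\section{Column extension and fold}\label{sec:fold}

This section proves parts (1) and (2) of Theorem~B. Every complement constructed here is a complement to a Levi subalgebra. It is Theorem~A that carries it over to the nilpotent orbit.

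\begin{proposition}[Deletion]\label{prop:delete}
If $\mu$ is strange and $\nu$ is obtained from $\mu$ by deleting parts, then $\nu$ is strange.
\end{proposition}

\begin{proof}
Write $\fl_\mu=\fl_\nu\oplus\fl''$ with $\fl_\nu\subset\gl(V')$, where $V'$ is the sum of the blocks that are kept. Let $\gl(V)=\h\oplus\fl_\mu$. The subalgebra $\mathfrak m=\gl(V')\oplus\fl''$ contains $\fl_\mu$, so $\mathfrak m=(\h\cap\mathfrak m)\oplus\fl_\mu$. The projection $\mathfrak m\to\gl(V')$ is a homomorphism whose kernel lies in $\fl_\mu$. It maps $\h\cap\mathfrak m$ onto a complement to $\fl_\nu$.
\end{proof}

The next statement uses the Gelfand--MacPherson correspondence between a subspace of $\bigoplus_iV_i$ and the kernels of its projections to the $V_i$.

\begin{proposition}[Column extension]\label{prop:extend}
Let $K_1,\ldots,K_\ell$ be subspaces of codimensions $\nu_1,\ldots,\nu_\ell$ in a space $W$ of dimension $p$. Let $\fa\subset\gl(W)$ be a subalgebra such that
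\[
 \dim\fa=\sum_i\nu_i(p-\nu_i)
\]
and no nonzero element of $\fa$ preserves all the $K_i$. Then the partition with parts $p^{[r]},\nu_1,\ldots,\nu_\ell$ is strange for every $r\ge1$.
\end{proposition}

\begin{proof}
Let $V$ be the direct sum of $r$ copies of $W$ and the spaces $W/K_i$, and let $\fl$ be the corresponding block-diagonal algebra. Put $n=\dim V$. Embed $W$ in $V$ by the natural surjections $\pi_j$ onto the summands, and set
\[
 \h=\{x\in\gl(V):xW\subset W,\ x|_W\in\fa\}.
\]
This is a subalgebra, and
\[
 \dim\h=n(n-p)+\dim\fa=n^2-rp^2-\sum_i\nu_i^2=n^2-\dim\fl.
\]
Let $x=(x_j)\in\h\cap\fl$. Then $x_j\pi_j=\pi_j\,x|_W$ for every $j$, so $x|_W$ preserves each $K_i$. Hence $x|_W=0$. The $\pi_j$ are surjective, so every $x_j$ is zero.
\end{proof}

\begin{proposition}[Fold]\label{prop:fold}
If $\mu$ is strange, $p\ge|\mu|$, and $r\ge1$, then
\[
 (p^{[r]},\mu_1,\ldots,\mu_\ell)\qquad\text{and}\qquad(p^{[r]},p-\mu_\ell,\ldots,p-\mu_1)
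\]
are strange.
\end{proposition}

\begin{proof}
Put $N=|\mu|$. Let $U=K_1\oplus\cdots\oplus K_\ell$ with $\dim K_i=\mu_i$, and let $\gl(U)=\h'\oplus\fl_\mu$. Take $W=U\oplus U'$ of dimension $p$. Let $\fa$ consist of the endomorphisms of $W$ that vanish on $U'$ and whose $\gl(U)$-component lies in $\h'$. This is a subalgebra of dimension
\[
 \dim\h'+N(p-N)=\sum_i\mu_i(p-\mu_i).
\]
An element of $\fa$ that preserves every $K_i$ preserves $U$ and acts there by an element of $\h'\cap\fl_\mu$, so it is zero. The $K_i$ have codimension $p-\mu_i$, and Proposition~\ref{prop:extend} gives the second partition. For the first, apply the same proposition to the annihilators of the $K_i$ in $W^*$, which have codimension $\mu_i$, and to the transpose of $\fa$.
\end{proof}

Together with Proposition~\ref{prop:delete}, this shows that for $p\ge|\mu|$ the partition $(p^{[r]},\mu)$ is strange \emph{if and only if} $\mu$ is. When $p=|\mu|$, $r=1$, and the complement is a seaweed, the new complement can be taken to be Coll's parabolic.

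\begin{proposition}[Full fold of a complement]\label{prop:fullfold}
If a seaweed $\s\subset\slie_N$ is complementary for $\cO_\mu$, then $\cD\s$ is complementary for $\cO_{(N,\mu)}$.
\end{proposition}

\begin{proof}
Choose $\fl_\mu\subset\gl_N$ satisfying \eqref{eq:hat} for $\s$. Let $V=\C^N\oplus\C^N$ and $\fl=\gl_N\oplus\fl_\mu$. Take $W=\{(v,v)\}\simeq\C^N$, identify $V/W$ with $\C^N$ by $(u,v)\mapsto u-v$, and realize $\widehat{\cD\s}$ by \eqref{eq:foldform}. If $(X,Y)\in\fl$ preserves $W$, then $X=Y$, and it acts as $Y$ on both $W$ and $V/W$. If it lies in $\widehat{\cD\s}$, then $Y\in\widehat\s\cap\fl_\mu=\C I$. By \eqref{eq:dims},
\[
 \codim\widehat{\cD\s}=2N^2-\dim\widehat\s=N^2+\dim\fl_\mu-1=\dim\fl-1.
\]
Thus \eqref{eq:hat} holds for $\cD\s$ and $\fl$.
\end{proof}

\section{The scarcity of strange orbits}\label{sec:scarce}

We now turn to necessary conditions. The next result says that a complement cannot be larger than the stabilizer of a subspace of dimension $\mu_1$, provided $2\mu_1<n$.

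\begin{theorem}[Column inequality]\label{thm:ineq}
Every strange partition $\mu$ satisfies \eqref{eq:ineq}. If equality holds, $\mu_1\ge2$, and $|\mu|>2\mu_1$, then every complement in $\slie_n$ is parabolic.
\end{theorem}

\begin{proof}
Put $p=\mu_1$ and $n=|\mu|$. If $p=1$, both sides of \eqref{eq:ineq} vanish. If $n\le2p$, the left side is at most $(n-p)(p-1)\le p^2-1$. So assume $p\ge2$ and $n>2p$.

Let $\h\subset\slie_n$ be a complement to $\fl_\mu$, and let $M\subset\slie_n$ be the orthogonal of $\widehat\h$ for the trace form. Then $\dim M=\dim\fl_\mu-1$. Since $\widehat\h+\fl_\mu=\gl_n$, taking the block-diagonal part is injective on $M$, and so it maps $M$ onto $\fl_\mu\cap\slie_n$. As there are at least two blocks, the map $c:M\to\gl(V_1)$ that extracts the first diagonal block is surjective.

We claim that some $y\in M$ has all its eigenspaces of dimension at most $n-p$. Suppose not. Then every $y\in M$ has an eigenvalue of geometric multiplicity greater than $n-p$, hence greater than $n/2$. Factor $\det(t-y)$ in $\C[M][t]$ into irreducible polynomials that are monic in $t$. For generic $y$, the multiplicities of the eigenvalues are the exponents in this factorization. So some factor has exponent greater than $n/2$. It has degree one in $t$, and by homogeneity it equals $t-\theta(y)$ with $\theta$ linear. Then
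\[
 \rank\bigl(y-\theta(y)I\bigr)\le p-1
\]
for generic $y\in M$, and hence for all $y\in M$. The $p\times p$ matrices $c(y)-\theta(y)I$ are therefore all singular. They form a linear subspace of codimension at most one in $\gl_p$, because $c$ is surjective. This is impossible, since the determinant is irreducible of degree $p\ge2$. The claim follows.

Fix such a $y$. Its centralizer in $\gl_n$ has dimension $\sum_jc_j^2$, where the $c_j$ are the column lengths of the Jordan types of all its eigenvalues. They sum to $n$ and are at most $n-p$. Since $n-p>n/2$, we get $\sum_jc_j^2\le(n-p)^2+p^2$. Thus $B_y$ has rank at least $2p(n-p)$. The subalgebra $\widehat\h$ is isotropic for $B_y$, because $y$ is orthogonal to $[\widehat\h,\widehat\h]\subset\widehat\h$. Hence
\[
 \sum_i\mu_i^2-1=\codim\widehat\h\ge\tfrac12\rank B_y\ge p(n-p),
\]
which is \eqref{eq:ineq}.

If equality holds, then $\h$ is a subalgebra of $\slie_n$ that is a maximal isotropic subspace for $B_y$, that is, a polarization at $y$. By a theorem of Ozeki and Wakimoto \cite{OW}, every polarization in a complex semisimple Lie algebra is parabolic.
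\end{proof}

In the following corollary, $\lambda$ denotes the Jordan type, which is the transpose of $\mu$. Part (3) is Panyushev's classification \cite{Pan}; we include it because it costs one line.

\begin{corollary}\label{cor:families}
Let $e\in\slie_n$ be nilpotent of Jordan type $\lambda$.
\begin{enumerate}
\item If $e^3=0$, the orbit of $e$ is strange.
\item If $\lambda=(k,1^{[n-k]})$ with $k<n$, the orbit is strange if and only if $2k\le n+3$.
\item If $\lambda$ has two parts, the orbit is strange if and only if $\lambda_1-\lambda_2\le3$.
\item If $\lambda$ has three parts, the orbit is strange if and only if $\lambda_1-\lambda_3\le4$ and $\lambda$ is not of the form $(m+4,m+2,m)$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Here $\mu$ has at most three parts. A partition $(a,b)$ is a fold of $(b)$, so it is strange. Let $\mu=(a,b,c)$. If $a\ge b+c$, use the first partition in Proposition~\ref{prop:fold}, starting from $(b,c)$. Otherwise $(a-c,a-b)$ has size less than $a$, and we use the second.

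(2) Here $\mu=(p,1^{[k-1]})$ with $p=n-k+1\ge2$. Inequality \eqref{eq:ineq} reads $k-1\le p+1$, which is $2k\le n+3$. Conversely, only scalars preserve $p+1$ hyperplanes in general position in $\C^p$. Proposition~\ref{prop:extend} with $\fa=\slie_p$ shows that $(p^{[r]},1^{[p+1]})$ is strange, and we may delete parts.

(3) Here $\mu=(2^{[r]},1^{[c]})$ with $c=\lambda_1-\lambda_2$, and the argument for (2) applies with $p=2$.

(4) Here $\mu=(3^{[r]},2^{[b]},1^{[c]})$ with $r=\lambda_3\ge1$, $b=\lambda_2-\lambda_3$, and $c=\lambda_1-\lambda_2$. Inequality \eqref{eq:ineq} reads $b+c\le4$. Only scalars preserve $b$ lines and $c$ planes in general position in $\C^3$ when $(b,c)$ is $(4,0)$ or $(3,1)$: three lines force the matrix to be diagonal, and the fourth subspace forces it to be scalar. The cases $(0,4)$ and $(1,3)$ are dual to these. Proposition~\ref{prop:extend} with $\fa=\slie_3$, followed by deletion, covers every pair with $b+c\le4$ except $(2,2)$.

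By deletion, it remains to show that $\mu=(3,2,2,1,1)$ is not strange. Equality holds in \eqref{eq:ineq}, so a complement would be a parabolic of codimension $18$ in $\slie_9$. Its block sizes have sum $9$ and sum of squares $45$, so they are $3$ and $6$. Passing to the dual space if necessary, we obtain a three-dimensional $W\subset\bigoplus_iV_i$ that is preserved by no nonscalar element of $\fl_\mu$. This is an open condition on $W$, so we may assume that all projections $W\to V_i$ are surjective. Their nonzero kernels are two lines and two planes. Choose a nonzero $\varphi\in W^*$ vanishing on both lines and a nonzero $w$ lying in both planes. The rank-one map $w\otimes\varphi$ preserves all the kernels. It therefore induces a nonscalar element of $\fl_\mu$ that preserves $W$, a contradiction.
\end{proof}

These results decide every orbit for $n\le8$. If $\mu_1\le3$, use Corollary~\ref{cor:families}, together with the fact that $(1^{[n]})$ is a fold of the empty partition. If $\mu_1\ge4$, then $\mu$ is a fold of a partition of size at most $4$, and all of those are strange. Table~\ref{tab:small} gives the outcome, which agrees with \cite{Pan} for $n\le6$.

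\begin{table}[htbp]
\centering
\caption{The nilpotent orbits of $\slie_n$, $n\le8$, that are not strange.}
\label{tab:small}
\begin{tabular}{rl}
\toprule
$n$ & Jordan types\\
\midrule
$\le5$ & none\\
$6$ & $(5,1)$\\
$7$ & $(6,1)$\\
$8$ & $(7,1)$, $(6,2)$, $(6,1,1)$\\
\bottomrule
\end{tabular}
\end{table}

\begin{proof}[Proof of Theorem~B]
Parts (1), (2), and (3) are Proposition~\ref{prop:delete}, Proposition~\ref{prop:fold}, and Theorem~\ref{thm:ineq}. It remains to prove \eqref{eq:count}.

Consider the partitions in which each part is at least the sum of all later parts. They are the non-squashing partitions of \cite{SS}. By repeated folding they are all strange. Their number $t(n)$ satisfies
\[
 t(0)=1,\qquad t(n)=\sum_{0\le m\le n/2}t(m)\quad(n\ge1).
\]
The number of partitions of $n$ into powers of $2$ satisfies the same recurrence, as one sees by removing the ones and halving. Mahler proved that its logarithm is asymptotic to $(\log n)^2/(2\log2)$ \cite{Mahler}. This gives the lower bound.

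For the upper bound, let $\mu$ be a strange partition of $n$. For $j\ge0$, let $d_j$ be the number of distinct parts of $\mu$ in $(2^{j-1},2^j]$. Clearly $d_j\le n2^{1-j}$. If $d_j>0$, keep one copy of each of these parts and delete all other parts. The result is strange. If $p$ is its largest part, then all its parts exceed $p/2$, and \eqref{eq:ineq} gives
\[
 \frac p2\cdot\frac{d_j(d_j-1)}2\le p^2.
\]
Hence $(d_j-1)^2\le4p\le2^{j+2}$, and so $d_j\le3\cdot2^{j/2}$. The number of distinct parts of $\mu$ is therefore at most
\[
 \sum_{2^j\le n^{2/3}}3\cdot2^{j/2}+\sum_{2^j>n^{2/3}}n2^{1-j}\le15\,n^{1/3}.
\]
A partition of $n$ is determined by its distinct parts and their multiplicities, all of which lie in $[1,n]$. Thus $s(n)\le(n^2+1)^{15n^{1/3}}$.
\end{proof}

\section{Frobenius parabolics as complements}\label{sec:parabolic}

For coprime integers $a,b\ge0$, define a partition $E(a,b)=E(b,a)$ by $E(1,0)=(1)$ and the rule that, for $b\ge a\ge1$, $E(a,b)$ is $E(a,b-a)$ with a part $a$ adjoined. Its parts are the sides of the squares that the Euclidean algorithm cuts from an $a\times b$ rectangle, together with one extra $1$. For instance $E(5,8)=(5,3,2,1,1,1)$. By induction, the parts sum to $a+b$ and their squares sum to $ab+1$.

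\begin{theorem}[Maximal parabolics]\label{thm:maximal}
If $a,b\ge1$ are coprime, the maximal parabolic of $\slie_{a+b}$ with blocks $(a,b)$ is complementary for $\cO_{E(a,b)}$.
\end{theorem}

\begin{proof}
The parabolic has codimension $ab=\dim\fl_{E(a,b)}-1$. By \eqref{eq:hat}, it suffices to find a subspace $W$ of dimension $a$ that is preserved by no nonscalar element of $\fl_{E(a,b)}$. Passing to annihilators shows that the existence of such a subspace is symmetric in $a$ and $b$. It is clear for $(1,0)$.

Let $b\ge a\ge1$, and let $W'\subset V'$ be such a subspace for $(a,b-a)$. Put $V=W'\oplus V'$ and $W=\{(w,w):w\in W'\}$. If $(X,Y)\in\gl(W')\oplus\fl_{E(a,b-a)}$ preserves $W$, then $Y$ preserves $W'$ and $X=Y|_{W'}$. So $Y$ is a scalar, and $X$ is the same scalar.
\end{proof}

Beyond maximal parabolics there is a numerical obstruction.

\begin{proposition}[Dimension gap]\label{prop:gap}
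If $\s\subset\slie_N$ is a seaweed with
\[
 2N-2<\dim\s<4N-8,
\]
then $\cD\s$ is complementary for no orbit of $\slie_{2N}$.
\end{proposition}

\begin{proof}
Suppose otherwise. By Corollary~\ref{cor:levi}, $\cD\s$ is a complement to some $\fl_\mu$ with $|\mu|=2N$. Let $W$ be as in \eqref{eq:foldform}, and put $V'=\bigoplus_{i\ge2}V_i$.

If $\mu_1>N$, there are a nonzero $w\in W\cap V_1$ and a nonzero $\varphi\in V^*$ vanishing on $W+V'$. Then $w\otimes\varphi$ lies both in $\gl(V_1)$ and in $\Hom(V/W,W)\subset\cD\s$, which is impossible. So $\mu_1\le N$.

Comparing \eqref{eq:dims} with $\dim\cO_\mu=4N^2-\sum_i\mu_i^2$ gives
\[
 \dim\s=\sum_i\mu_i(N-\mu_i)=\sum_im_i(N-m_i),
 \qquad m_i=\min\{\mu_i,N-\mu_i\}\ge0.
\]
Let $M_-$ and $M_+$ be the sums of the $m_i$ over the parts with $\mu_i\le N/2$ and with $\mu_i>N/2$, respectively. Since $|\mu|=2N$, we have $M_-\equiv M_+\pmod N$.

If $M_-+M_+\ge N$, then $\dim\s\ge N^2/2\ge4N-8$. Otherwise $M_-=M_+=M$ with $M<N/2$. If $M=0$ or $M=1$, then $\dim\s$ is $0$ or $2N-2$. If $M\ge2$, then every $m_i$ is at most $M$, and
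\[
 \dim\s\ge2M(N-M)\ge4N-8.
\]
Each case contradicts the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~C]
The first assertion is Theorem~\ref{thm:maximal}. The meander of $\s$ is a path with $N-1$ arcs. These give $N-1$ linearly independent roots of $\s$, so $\dim\s\ge2N-2$. Put $N_r=N+2r$. By \eqref{eq:dims},
\begin{equation}\label{eq:linear}
 \dim\s_r-(2N_r-2)=\dim\s-(2N-2),
 \qquad
 (4N_r-8)-\dim\s_r=4r-(\dim\s-4N+8).
\end{equation}
In case (2) both quantities are positive, and Proposition~\ref{prop:gap} applies to $\s_r$.

In case (1), $\dim\s_r=2N_r-2$, so the only roots of $\s_r$ are the $N_r-1$ linearly independent roots given by its arcs. Their root vectors commute. The form $B_F$ pairs their span perfectly with the Cartan subalgebra whenever $F$ is nonzero on each of them, and such an $F$ is Frobenius. This holds for the functional defined by the matrix with zeros on the diagonal and ones elsewhere. That matrix is semisimple with multiplicities $(N_r-1,1)$, and its orbit has dimension $2N_r-2$. By Lemma~\ref{lem:criterion} and Corollary~\ref{cor:levi}, $\s_r$ is complementary for $\cO_{(N_r-1,1)}$. Proposition~\ref{prop:fullfold} then shows that $\p_r$ is complementary for $\cO_{(N_r,N_r-1,1)}$.
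\end{proof}

The seed $\s=\q((1,2)\mid(3))$, of dimension $6$, gives a family with an exact transition. Here
\[
 \p_r=\q\bigl((6+4r)\mid(2^{[r+1]},1,2^{[r]},3)\bigr),
 \qquad
 \dim\p_r=8r^2+28r+24.
\]
By Theorem~\ref{thm:maximal} and Proposition~\ref{prop:fullfold}, $\p_0$ is complementary for $\cO_{(3,1,1,1)}$. By Theorem~C, $\p_r$ is complementary for no orbit when $r\ge1$. The algebra $\p_1\subset\slie_{10}$ is the example of the introduction. The hook of Jordan type $(5,1^{[5]})$ has the same dimension $60$, and it is strange by Corollary~\ref{cor:families}.

\section{Boundary questions}

Theorem~A reduces the classification of strange orbits in $\slie_n$ to the question of which Levi subalgebras have complements. We have answered that question only in part. The two bounds in \eqref{eq:count} do not meet, and it would be interesting to know whether $\log s(n)$ has order $(\log n)^2$. A related problem is whether repeating the longest column of a strange partition always gives a strange partition. This holds for every partition obtained from Proposition~\ref{prop:extend}.

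The proof of Theorem~A uses the Frobenius property to show that the unfolding has no reductive remainder. For an arbitrary connected algebraic subgroup of $G$, one may ask whether the largest dimension of its orbits in $\cO$ is constant as $\cO$ runs through a sheet. Our argument does not settle this.

\appendix
\section{A direct check for Jordan type \texorpdfstring{$(m+4,m+4,m)$}{(m+4,m+4,m)}}

Corollary~\ref{cor:families} reaches this orbit through a semisimple one. We verify it here on the nilpotent side, without Theorem~A. Nothing above depends on this computation.

Let $m\ge1$, let $W$ have basis $w_0,w_1,w_2$, and put
\[
 \rho=w_0+tw_1+t^2w_2\in W[t],
 \qquad
 V=W[t]\big/t^m\bigl(\C[t]\rho+t^4W[t]\bigr).
\]
The vectors $\rho,w_1,w_2$ form a $\C[t]$-basis of $W[t]$. Hence multiplication by $t$ is a nilpotent operator $e$ on $V$ of Jordan type $(m+4,m+4,m)$. Its centralizer in $\gl(V)$ has dimension $9m+16$. The space $W$ embeds in $V$, and its stabilizer has codimension $3(3m+5)=9m+15$. So it is enough to show that only scalars commute with $e$ and preserve $W$.

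Such an operator is induced by some $X\in\gl(W)$ with $X\rho\in\C[t]\rho+t^4W[t]$. Write $X\rho=g_0w_0+g_1w_1+g_2w_2$, where each $g_j$ has degree at most $2$. Then
\[
 g_1\equiv tg_0,\qquad g_2\equiv t^2g_0\pmod{t^4}.
\]
The first congruence is an equality for reasons of degree, so $\deg g_0\le1$. The second is then also an equality, so $g_0$ is constant. Thus $X\rho=g_0\rho$, and $X$ is a scalar.

\end{document}
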